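\documentclass[12pt]{article}
\usepackage{hyperref,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Symmetric polynomials and the density of monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hrube\v{s} and Yehudayoff proved that, for $n\geq 2k$, the elementary symmetric polynomial $S^k_n$
requires homogeneous multilinear formulas of size $k^{\Omega(\log k)}n$,
and of size $2^{\Omega(k^{1/d})}n$ if the product-depth is $d$.
We obtain both bounds from one short argument, which follows the density of monomials along a single path of the formula.
It uses no decomposition of the formula and no estimate on products of binomial coefficients.
The second bound comes out in the sharper form $2^{\Omega(d(k^{1/d}-1))}n$.
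\end{abstract}

\section{Introduction}

This note concerns the price of homogeneity in multilinear computation.
By an interpolation argument of Ben-Or (see \cite{SW}), the elementary symmetric polynomials $S^k_n$
have multilinear formulas of size $O(n^2)$ over large fields.
In contrast, the main theorem of Hrube\v{s} and Yehudayoff \cite[Theorem~1]{HY} implies that

\smallskip
\emph{$(\star)$ \ \ homogeneous multilinear formulas for $S^k_{2k}$ have superpolynomial size,
and exponential size if their depth is constant.}

\smallskip

The proof in \cite{HY} treats the two cases separately.
In each, a structural lemma rewrites the formula as a sum of products of a special shape,
and a second lemma counts the monomials of such a product.
Both counts rest on an estimate of $\binom{n_1}{k_1}\cdots\binom{n_p}{k_p}$,
proved by a constrained optimisation and Stirling's formula.
To gain a factor of $n$, the number of variables in one distinguished factor is tracked throughout.

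We show that these steps can be dispensed with.
Averaging reduces the problem to $n=2k$.
There it pays to divide the number of monomials by the number of \emph{all} subsets of the variables.
The resulting density is subadditive and submultiplicative,
and it is at most $1/\sqrt{a+1}$ for a homogeneous polynomial of degree $a$.
So every multiplication loses density, whereas $S^k_{2k}$ has density at least $1/(2k)$.
Collecting the losses along one path proves both lower bounds.

\subsection{Results}

We work in the model of \cite{HY}, over an arbitrary field.
A \emph{formula} is a rooted tree whose leaves carry variables or field elements,
and whose other nodes are sums and products with any number of children.
Its \emph{size} is the number of leaves,
and its \emph{product-depth} is the maximum number of product nodes on a path from the root to a leaf.
A polynomial is \emph{homogeneous} if its monomials have equal degrees (the zero polynomial qualifies),
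and \emph{multilinear} if its monomials are products of distinct variables.
A formula is \emph{homogeneous multilinear} if the polynomial computed at each of its nodes has both properties.
Finally,
\[ S^k_n=\sum_{A\subseteq\{1,\ldots,n\},\ |A|=k}\ \prod_{i\in A}x_i . \]

\begin{thm}
\label{thm: lb}
There is an absolute constant $c>0$ with the following property.
Let $k,d\geq 1$ and $n\geq 2k$ be integers,
and let $\Phi$ be a homogeneous multilinear formula of size $s$ for $S^k_n$.
\begin{enumerate}
\item Then $s\geq k^{c\ln k}\,n$.
\item If $\Phi$ has product-depth at most $d$, then $s\geq 2^{c\,d(k^{1/d}-1)}\,n$.
\end{enumerate}
\end{thm}

For $k\geq 2$ we have $d(k^{1/d}-1)\geq k^{1/d}/2$, as one sees from $d(1-y)\geq 1-y^d$ with $y=k^{-1/d}$.
Thus Theorem~\ref{thm: lb} contains \cite[Theorem~1]{HY}, uniformly in $n$ and $d$.
We do not revisit the upper bounds of that paper.

The proof is self-contained, but it draws on several earlier ideas.
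Counting monomials is the method of \cite{HY}, and before that of Shamir and Snir \cite{ShamirSnir},
whose bound for monotone formulas also yields the first part (as remarked in \cite{HY}).
Capping the weight of a polynomial by a function of its degree is the basis of Snir's framework for monotone formulas \cite{Snir},
which D\"orfler and Rogovskyy \cite{DR} recently extended to bounded depth.
Descending to the factor of largest degree is a familiar step.
It appears, for instance, in Cseresnyes and Seiwert's version \cite{CS} of the decomposition of \cite{HY}.
Measures normalised so as to behave well under both sums and products are standard in rank arguments \cite{NW,LST}.
An exponent of the shape $dk^{1/d}$ was obtained for iterated matrix multiplication by Chillara, Limaye and Srinivasan \cite{CLS}.
Our contribution is the combination of the reduction to $n=2k$ with the density of Section~\ref{sec: density},
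and the observation that a single sum then gives both bounds.

\section{Lower bounds}

We record two numerical facts, bound the density of a polynomial that has a small formula,
and apply this bound to $S^k_n$.

\subsection{Technical estimates}

The first fact is the textbook estimate of the central binomial coefficient.

\begin{lem}
\label{lem: binomial}
For all integers $m,k\geq 0$ we have $2^{-m}\binom{m}{k}\leq (k+1)^{-1/2}$.
If $k\geq 1$, then $2^{-2k}\binom{2k}{k}\geq 1/(2k)$.
\end{lem}

\begin{proof}
For $m\geq k$, replacing $m$ by $m+1$ multiplies $2^{-m}\binom mk$ by $\frac{m+1}{2(m+1-k)}$,
which is at least one exactly when $m<2k$.
So the maximum over $m$ is $2^{-2k}\binom{2k}{k}=\prod_{i=1}^k\frac{2i-1}{2i}$.
Both bounds follow by telescoping, from
$\big(\frac{2i-1}{2i}\big)^2\leq\frac{i}{i+1}$ for $i\geq 1$ and $\frac{2i-1}{2i}\geq\frac{i-1}{i}$ for $i\geq 2$.
\end{proof}

For $t>0$ put $\varphi(t)=\ln(1+t)/(2t)$.
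This function is decreasing, because $\ln(1+t)$ is concave and vanishes at $0$.
A \emph{$(k,d)$-chain} is a sequence $1=k_0\leq k_1\leq\cdots\leq k_d=k$, and its \emph{weight} is
\[ W=\sum_{j=1}^d (k_j-k_{j-1})\,\varphi(k_{j-1}). \]
The two parts of Theorem~\ref{thm: lb} correspond to two ways of bounding this sum.

\begin{lem}
\label{lem: chain}
The weight of every $(k,d)$-chain satisfies
\[ W\geq \frac{(\ln k)^2}{4} \qquad\text{and}\qquad W\geq\frac{\ln 2}{2}\,d\,(k^{1/d}-1). \]
\end{lem}

\begin{proof}
Since $\varphi$ is decreasing, $W$ is an upper Riemann sum, and
\[ W\geq\int_1^k\varphi(t)\,dt\geq\int_1^k\frac{\ln t}{2t}\,dt=\frac{(\ln k)^2}{4}. \]
The ratios $k_j/k_{j-1}$ have product $k$, so the inequality of arithmetic and geometric means gives
\[ W\geq\frac{\ln 2}{2}\sum_{j=1}^d\Big(\frac{k_j}{k_{j-1}}-1\Big)\geq\frac{\ln 2}{2}\,d\,(k^{1/d}-1). \qedhere \]
\end{proof}

\subsection{Density}
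\label{sec: density}

Let $f$ be a multilinear polynomial.
For a finite set of variables $X$, let $N_X(f)$ be the number of monomials of $f$ that use only variables from $X$.
The \emph{density} of $f$ is
\[ \delta(f)=\max_X\ 2^{-|X|}N_X(f). \]
It is positive if $f\neq 0$, and a single variable has density $1/2$.
The next lemma lists the other properties we need.

\begin{lem}
\label{lem: density}
Let $f,f_1,\ldots,f_p$ be nonzero multilinear polynomials.
\begin{enumerate}
\item If $f=f_1+\cdots+f_p$, then $\delta(f)\leq\delta(f_1)+\cdots+\delta(f_p)$.
\item If $f=f_1\cdots f_p$, then $\delta(f)\leq\delta(f_1)\cdots\delta(f_p)$.
\item If $f$ is homogeneous of degree $a$, then $\delta(f)\leq e^{-a\varphi(b)}$ for all $b\geq\max(a,1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $X$. The first part holds because $N_X(f)\leq\sum_i N_X(f_i)$.

In the second part no two factors share a variable, since such a variable would have degree at least two in $f$.
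Hence $X$ can be partitioned into (possibly empty) sets $X_1,\ldots,X_p$ such that
$X_i$ contains all variables of $X$ that occur in $f_i$.
Then $2^{-|X|}N_X(f)\leq\prod_i 2^{-|X_i|}N_{X_i}(f_i)$.

In the third part $N_X(f)\leq\binom{|X|}{a}$, so $\delta(f)\leq(a+1)^{-1/2}$ by Lemma~\ref{lem: binomial}.
This bound equals $1$ if $a=0$, and it equals $e^{-a\varphi(a)}\leq e^{-a\varphi(b)}$ otherwise.
\end{proof}

We now come to the main step: a dense polynomial of high degree needs many leaves.

\begin{prop}
\label{prop: path}
Let $f$ be a polynomial of degree $k\geq 1$, computed by a homogeneous multilinear formula
of product-depth at most $d$ in which $\ell$ leaves carry variables. Then
\[ \ell\geq 2\,\delta(f)\,e^{W}, \]
where $W$ is the weight of some $(k,d)$-chain.
\end{prop}

\begin{proof}
For a node $v$, let $f_v$ be the polynomial computed at $v$,
and let $\ell_v$ be the number of leaves of its subformula that carry variables.
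If $f_v\neq 0$, put $\rho(v)=\ell_v/\delta(f_v)$.
We walk from the root to a leaf, visiting only nodes that compute nonconstant polynomials.

\emph{At a sum node $v$}, let $U$ be the set of children that compute nonzero polynomials of the same degree as $f_v$.
By homogeneity $f_v=\sum_{u\in U}f_u$, so the first part of Lemma~\ref{lem: density} gives
\[ \rho(v)\geq\frac{\sum_{u\in U}\ell_u}{\sum_{u\in U}\delta(f_u)}\geq\min_{u\in U}\rho(u). \]
Move to a child that attains the minimum.

\emph{At a product node $v$}, of degree $b'$, move to a child $u$ of largest degree, say $b$.
Then $b\geq 1$, and the degrees of the other children are at most $b$ and add up to $b'-b$.
The last two parts of Lemma~\ref{lem: density} give $\delta(f_v)\leq\delta(f_u)\,e^{-(b'-b)\varphi(b)}$.
As $\ell_v\geq\ell_u$, we get
\[ \rho(v)\geq e^{(b'-b)\varphi(b)}\rho(u). \]

The walk ends at a variable, where $\rho=2$.
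Along the reversed path, the degree starts at $k_0=1$, ends at $k$, and changes only at product nodes,
of which there are $r\leq d$.
Let $k_j$ be the degree at the $j$-th of these, and put $k_j=k$ for $r<j\leq d$.
This is a $(k,d)$-chain, and the inequalities along the path combine to $\ell/\delta(f)\geq 2e^W$.
\end{proof}

\subsection{Symmetric polynomials}

It remains to pass from $n$ variables to $2k$.

\begin{cor}
\label{cor: large}
In the setting of Theorem~\ref{thm: lb}, if $\Phi$ has product-depth at most $d$, then
\[ s\geq\frac{n}{2k^2}\,\max\Big(k^{(\ln k)/4},\ 2^{d(k^{1/d}-1)/2}\Big). \]
Consequently, both parts of the theorem hold with $c=1/8$ when $\ln k\geq 17$.
\end{cor}

\begin{proof}
Among $x_1,\ldots,x_n$, keep the $2k$ variables that label the fewest leaves, and replace all other variables by $0$.
The new formula $\Phi'$ is homogeneous multilinear, has the same product-depth, and computes $S^k_{2k}$ in the variables kept.
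The number $\ell$ of its leaves that carry variables satisfies
\begin{equation}
\label{eq: average}
\ell\leq 2ks/n .
\end{equation}
By Lemma~\ref{lem: binomial}, $\delta(S^k_{2k})\geq 1/(2k)$.
So Proposition~\ref{prop: path} gives $\ell\geq e^W/k$, and hence $s\geq ne^W/(2k^2)$.
Lemma~\ref{lem: chain} now yields the stated inequality.

If $\ln k\geq 17$, then $2k^2\leq k^{(\ln k)/8}\leq e^{W/2}$, so $s\geq ne^{W/2}$.
Both parts of the theorem follow from Lemma~\ref{lem: chain}
(for the first, take $d$ to be the product-depth of $\Phi$).
\end{proof}

\subsubsection*{Small degrees}

The asymptotic bounds are now proved.
For completeness, we check that the finitely many remaining values of $k$ are covered by decreasing $c$.
For $k=1$ the theorem says only that $s\geq n$, which is clear.
For $2\leq k<e^{17}$, both $\ln k$ and $d(k^{1/d}-1)\leq k-1$ are bounded,
so it is enough to show that $s\geq(1+\frac1{2k})n$.
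By (\ref{eq: average}), this holds unless each of the $2k$ variables labels exactly one leaf of $\Phi'$.

In that case, take a minimal subformula containing at least two variables.
Let $x,y$ be two of them, and let $v$ be its root.
Each child of $v$ computes a constant or a constant multiple of a variable,
and $S^k_{2k}=gf_v+h$ with $g,h$ free of $x$ and $y$.
In particular, both $x$ and $y$ occur in $f_v$.
If $v$ is a sum, no monomial of $S^k_{2k}$ contains both $x$ and $y$.
If $v$ is a product, none contains $x$ without $y$.
Both conclusions are false for $k\geq 2$, and Theorem~\ref{thm: lb} follows. \qed

\section{Summary}

The table shows what takes the place of each ingredient of the original proof.

\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{p{3cm} p{5.1cm} p{4.3cm}}
 & \emph{In \cite{HY}} & \emph{Here} \\ \hline
Counting & optimisation of $\prod_i\binom{n_i}{k_i}$ & the size of $\binom{2k}{k}$ \\
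Unbounded depth & sums of balanced polynomials & one path, and an integral \\
Bounded depth & sums of $(p,\ell)$-forms & the same path, and AM--GM \\
The factor $n$ & a variable count in each lemma & one restriction \\
Normal form & syntactic multilinearity & none \\
\end{tabular}
\end{center}

Like the original, the argument depends only on which monomials occur in $S^k_n$, and not on their coefficients.
Since it keeps just $2k$ variables, it cannot give more than a linear dependence on $n$ for fixed $k$.
On the other hand, a lower bound of $\Omega(n\log n)$ for $k\geq 2$ is derived in \cite{HY} from Boolean complexity.
This suggests a question.

\smallskip
\emph{Is there an equally direct proof of a lower bound $k^{\Omega(\log k)}\,n\log n$ for $2\leq k\leq n/2$?}

\end{document}
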